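\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\title{Saturation Number of Matchings in Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-sets is $s$-saturated if it has no $s$ pairwise disjoint members and is maximal with this property. The standard example consists of $s-1$ disjoint copies of a smallest maximal intersecting family. It has the minimum size when $k=2$, and its non-uniform counterpart has the minimum size according to a conjecture of Erd\H{o}s and Kleitman. Here, it is shown that the standard example is not optimal for any $k\in\{3,4,5,6\}$ and any $s\ge5$. For $k=3$, a $5$-saturated family with $19$ members is constructed, whereas four Fano planes have $28$. For $k=4,5,6$ and every $s\ge3$, $s$-saturated families with $7s-1$, $10s-1$, and $14s-1$ members are obtained from the translates of a sparse ruler. The proof reduces saturation, for all $s$ at once, to a single finite covering problem on the integers. No computer verification is needed. The case $k\ge7$ remains open.
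\end{abstract}

\section{Introduction}

{\bf \em Saturated Families.} Let $\F$ be a finite family of $k$-element subsets of an infinite ground set. We say that $\F$ is \emph{$s$-saturated} if it has no $s$ pairwise disjoint members, while adding any further $k$-set creates $s$ such members. Denote by $\sat_k(s)$ the minimum size of an $s$-saturated family. This is the saturation number, in the sense of Erd\H{o}s, Hajnal, and Moon \cite{EHM}, of a matching with $s$ edges in a $k$-uniform hypergraph with sufficiently many vertices.

Suppose that an $s_1$-saturated family and an $s_2$-saturated family use disjoint sets of vertices. A $k$-set that belongs to neither is avoided by $s_1-1$ pairwise disjoint members of the first and by $s_2-1$ of the second. Hence, their union is $(s_1+s_2-1)$-saturated, and
\begin{equation}\label{eq:subadd}
\sat_k(s_1+s_2-1)\le\sat_k(s_1)+\sat_k(s_2).
\end{equation}

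{\bf \em Maximal Intersecting Families.} The $2$-saturated families are the maximal intersecting ones. Their minimum size $m(k)=\sat_k(2)$ has been studied since the work of Meyer \cite{Me} and of Erd\H{o}s and Lov\'asz \cite{EL}. Constructions based on finite geometries can be found in \cite{Fu,Bl,BFK}. We need the following two published facts:
\begin{equation}\label{eq:known}
m(3)=7,\qquad m(k)\ge3k\quad\text{for }k\ge4.
\end{equation}
The first value is attained by the Fano plane, see \cite{Me} and the classification in \cite{PR}. The inequality is due to Dow, Drake, F\"uredi, and Larson \cite{DDFL}, and it is tight for $k=4$ by \cite{Fu}.

Iterating \eqref{eq:subadd} gives the \emph{union bound}
\begin{equation}\label{eq:union}
\sat_k(s)\le(s-1)\,m(k).
\end{equation}
The question addressed in this paper is whether \eqref{eq:union} holds with equality.

{\bf \em Graphs and Non-uniform Families: Two Motivating Cases.} For graphs, the answer is positive. By a theorem of Mader \cite{Ma}, a saturated graph with isolated vertices is a disjoint union of odd cliques. K\'aszonyi and Tuza \cite{KT} proved that $\sat_2(s)=3(s-1)$, the minimum being attained by disjoint triangles. The case of a small number of vertices is treated in \cite{ZHY}.

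For families of arbitrary subsets of an $n$-set, the analogous construction combines $s-1$ maximal intersecting families on disjoint blocks. It has $(1-2^{-(s-1)})2^n$ members, and Erd\H{o}s and Kleitman \cite{EK} conjectured in 1974 that no $s$-saturated family is smaller. Buci\'c, Letzter, Sudakov, and Tran \cite{BLST} proved the lower bound $(1-1/s)2^n$, which was refined in \cite{GWX}. They also suggested that, if the conjecture holds, this construction gives all the extremal families.

Equality in \eqref{eq:union} is the uniform version of the Erd\H{o}s--Kleitman conjecture. We know of no place where this version is formally conjectured, and of no construction that improves on \eqref{eq:union} for any $k$ and $s$.

{\bf \em Contribution of this Work.} We show that equality in \eqref{eq:union} fails for $k=3$, the first case beyond graphs, and also for $k=4,5,6$. In each case the saving is a constant fraction of the size as $s$ grows.

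For $k=3$, the family consists of the translates of the sixth powers modulo $19$, which form half of the cubic residues. The underlying intersection graph appears among the exceptional $6$-regular toroidal graphs of Yeh and Zhu \cite{YZ}.

For $k\ge4$, we take the translates of a ruler that measures all distances up to its length, an object that goes back to \cite{Le}. The intersection graph is then a power of a cycle, a graph whose independent sets are classical \cite{Tr}. An \emph{Unroll and Glue} argument shows that the family is saturated for every $s\ge3$, provided that the ruler is long enough and that a certain interval has only one cover by $k$ of its translates. The first step is the usual greedy walk for packing arcs on a circle.

{\bf \em Organization.} Section~\ref{sec:main} contains the statements. The case $k=3$ is proved in Section~\ref{sec:three}, and the ruler construction is analyzed in Section~\ref{sec:ruler}. Section~\ref{sec:further} deals with the structure of the extremal families and with finite ground sets, and Section~\ref{sec:concl} lists what is left open. Two finite verifications are deferred to the Appendix.

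\section{Main Results for Uniform Saturated Families}\label{sec:main}

Throughout, $[a,b]$ denotes an interval of integers. For sets of integers we write $X\pm Y=\{x\pm y:x\in X,\,y\in Y\}$. A $k$-set is \emph{avoided} by a collection of sets if it is disjoint from each of them.

\subsection{Constructions}

\begin{teo}[Saturated family - $k=3$]\label{teo:three}
The $19$ triples
\begin{equation}\label{eq:lines}
L_i=\{i+1,\,i+7,\,i+11\},\qquad i\in\Z_{19},
\end{equation}
form a $5$-saturated family.
\end{teo}

\begin{defi}[Rigid ruler]\label{def:ruler}
A \emph{ruler} with $k$ marks and length $w$ is a $k$-set $A\subset\Z$ with $\min A=0$, $\max A=w$, and $A-A=[-w,w]$. It is \emph{rigid} if the only set $K\subset\Z$ with $|K|\le k$ and $[-w,w]\subset K-A$ is $K=A$.
\end{defi}

\begin{teo}[Saturated family - rigid rulers]\label{teo:ruler}
Let $A$ be a rigid ruler with $k$ marks and length $w$, where $k^2\le3w$. Pick any $s\ge3$ and set $N=(w+1)s-1$. Then, the $N$ translates of $A$ modulo $N$ form an $s$-saturated family.
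\end{teo}

\begin{teo}[Rigid rulers - $k=4,5,6$]\label{teo:rigid}
The sets
\begin{equation*}
\begin{split}
A_4&=\{0,1,4,6\},\\
A_5&=\{0,1,4,7,9\},\\
A_6&=\{0,1,6,9,11,13\}
\end{split}
\end{equation*}
are rigid rulers.
\end{teo}

\subsection{Consequences for the Saturation Number}

The three rulers satisfy $k^2\le3w$, since $16\le18$, $25\le27$, and $36\le39$. Combining the theorems with \eqref{eq:subadd} and \eqref{eq:known} gives our main conclusion.

\begin{cor}[Failure of the union bound]\label{cor:main}
Let $s\ge3$, and write $s-1=4q+r$ with $0\le r\le3$. Then,
\begin{equation}\label{eq:bounds}
\begin{aligned}
\sat_3(s)&\le19q+7r,&\quad\sat_4(s)&\le7s-1,\\
\sat_5(s)&\le10s-1,&\sat_6(s)&\le14s-1.
\end{aligned}
\end{equation}
In particular, $\sat_k(s)<(s-1)\,m(k)$ for $k\in\{4,5\}$ and $s\ge3$, and for $k\in\{3,6\}$ and $s\ge5$.
\end{cor}

By \eqref{eq:subadd} and Fekete's lemma, the limit $c_k=\lim_{s\to\infty}\sat_k(s)/(s-1)$ exists. The union bound gives $c_k\le m(k)$, and the table compares this with \eqref{eq:bounds}.
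\begin{center}
\begin{tabular}{c|ccccc}
$k$&$2$&$3$&$4$&$5$&$6$\\ \hline
$m(k)$&$3$&$7$&$12$&$\ge15$&$\ge18$\\
$c_k$&$3$&$\le19/4$&$\le7$&$\le10$&$\le14$
\end{tabular}
\end{center}

\section{Proof of the Bound for $k=3$}\label{sec:three}

In this section, all arithmetic is modulo $19$. The set $\{1,7,11\}$ is the multiplicative group generated by $7$. Hence, the maps
\begin{equation}\label{eq:sym}
x\mapsto7^jx+c
\end{equation}
permute the triples \eqref{eq:lines}. The non-zero residues split into three classes,
\begin{equation*}
\begin{split}
D_1&=\{1,7,8,11,12,18\},\\
D_2&=\{2,3,5,14,16,17\},\\
D_4&=\{4,6,9,10,13,15\},
\end{split}
\end{equation*}
where $D_a=\pm a\cdot\{1,7,11\}$. A pair whose difference lies in $D_a$ is sent to $\{0,a\}$ by one of the maps \eqref{eq:sym}, and these maps preserve the class of every difference.

The six non-zero differences of $\{1,7,11\}$ are the six elements of $D_4$. Consequently, two distinct triples $L_i$ and $L_j$ intersect if and only if $i-j\in D_4$, and every pair of residues lies in at most one triple.

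\subsection{Packing Step: No Five Disjoint Members}

\begin{lemma}[Matching number]\label{lm:five}
No five of the triples \eqref{eq:lines} are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $I\subset\Z_{19}$ have at least two elements and no difference in $D_4$. We show that $|I|\le4$.

If some difference of $I$ lies in $D_1$, we can assume that $0,1\in I$. Any other element $x$ satisfies $x,x-1\notin D_4$, so it belongs to
\begin{equation*}
\{2,8,17\}\cup\{3,12,18\}.
\end{equation*}
Within each of these two sets, all differences lie in $D_4$. Thus, $I$ contains at most one element of each.

Otherwise, all differences of $I$ lie in $D_2$, and we can assume that $0,2\in I$. Any other element satisfies $x,x-2\in D_2$, which leaves only $x\in\{5,16\}$.
\end{proof}

\subsection{Avoiding Step: Three Matchings Suffice}

Each row of the following table gives four pairwise disjoint triples and the set of residues that they leave uncovered.
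\begin{center}
\begin{tabular}{l|l}
$L_4,L_5,L_6,L_7$&$U_1=\{0,1,2,3,4,9,10\}$\\
$L_4,L_6,L_7,L_9$&$U_2=\{0,2,3,4,6,9,12\}$\\
$L_0,L_1,L_3,L_8$&$U_3=\{3,5,6,13,16,17,18\}$
\end{tabular}
\end{center}

\begin{lemma}[Avoiding a triple]\label{lm:avoid}
Every triple $K\subset\Z_{19}$ that is not of the form \eqref{eq:lines} is sent into $U_1$, $U_2$, or $U_3$ by one of the maps \eqref{eq:sym}.
\end{lemma}

\begin{proof}
Suppose first that $K$ has a difference in $D_1$, so that we can take $K=\{0,1,x\}$. The translates $U_1-c$ with $c=0,1,2,3,9$ contain $0$ and $1$. Their other elements are, respectively,
\begin{equation*}
\begin{gathered}
\{2,3,4,9,10\},\quad\{2,3,8,9,18\},\quad\{2,7,8,17,18\},\\
\{6,7,16,17,18\},\quad\{10,11,12,13,14\}.
\end{gathered}
\end{equation*}
This covers every $x$ except $5$ and $15$, for which
\begin{equation*}
\begin{split}
7\cdot\{0,1,5\}+3&=\{0,3,10\}\subset U_1,\\
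11\cdot\{0,1,15\}+10&=\{2,4,10\}\subset U_1.
\end{split}
\end{equation*}

Suppose next that $K$ has a difference in $D_2$ and none in $D_1$. We can take $K=\{0,2,x\}$ with $x\in\{4,5,6,15,16,17\}$. For $x=4$ we have $K\subset U_1$, and the other five cases are
\begin{equation*}
\begin{split}
\{0,2,5\}+4&=\{4,6,9\}\subset U_2,\\
11\cdot\{0,2,6\}&=\{0,3,9\}\subset U_1,\\
7\cdot\{0,2,15\}+9&=\{0,4,9\}\subset U_1,\\
\{0,2,16\}+16&=\{13,16,18\}\subset U_3,\\
\{0,2,17\}+2&=\{0,2,4\}\subset U_1.
\end{split}
\end{equation*}

Finally, if all differences lie in $D_4$, we can take $K=\{0,4,x\}$ with $x\in\{10,13\}$. The triple $\{0,4,10\}$ lies in $U_1$, and $\{0,4,13\}=L_{12}$ is excluded by hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:three}}

\begin{proof}
By Lemma~\ref{lm:five}, it remains to show that a triple $K$ outside the family is avoided by four pairwise disjoint members. If $K\subset\Z_{19}$, this follows from Lemma~\ref{lm:avoid}, because the maps \eqref{eq:sym} preserve the family. Otherwise, $|K\cap\Z_{19}|\le2$. Since a pair lies in at most one member, $K\cap\Z_{19}$ extends to a triple of $\Z_{19}$ outside the family, and the previous case applies.
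\end{proof}

\section{Proof of the Bounds for Rigid Rulers}\label{sec:ruler}

The argument has two parts. The \emph{Unroll} step shows that a $k$-set that meets all maximum matchings produces intervals of integers with total length at least $2w+1$. The \emph{Glue} step places these intervals side by side and applies rigidity.

Set $\nu=s-1$, so that $N=(w+1)\nu+w\ge3w+2$. For $i\in\Z$, let $E_i\subset\Z_N$ be the reduction of $A+i$. As $A-A=[-w,w]$, the sets $E_i$ and $E_j$ intersect if and only if $i-j$ is congruent to an element of $[-w,w]$. Two facts follow.

First, the indices of $s$ pairwise disjoint members would cut $\Z_N$ into $s$ arcs of length at least $w+1$. This is impossible, since $N<(w+1)s$.

Second, if
\begin{equation}\label{eq:spread}
i_0<i_1<\cdots<i_\nu=i_0+N,\qquad i_j-i_{j-1}\ge w+1,
\end{equation}
then $E_{i_0},\dots,E_{i_{\nu-1}}$ are pairwise disjoint.

From now on, $K$ is a $k$-set that is not avoided by any $\nu$ pairwise disjoint members. Our goal is to prove that $K$ is one of the sets $E_i$. Let $\tilde K$ be the set of integers whose residue modulo $N$ belongs to $K$, and define
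\begin{equation*}
X=\tilde K-A.
\end{equation*}
Then, $E_i$ meets $K$ if and only if $i\in X$. The set $X$ has period $N$ and occupies at most $k^2\le3w<N$ residue classes.

\subsection{Unroll Step: Existence of Long Intervals}

\begin{lemma}[Long intervals]\label{lm:unroll}
There are non-empty intervals $J_1,\dots,J_r\subset X$ with $\sum_j|J_j|\ge2w+1$ such that the intervals $J_j+mN$, for $1\le j\le r$ and $m\in\Z$, are pairwise at distance greater than $w$.
\end{lemma}

\begin{proof}
For $i\notin X$, define
\begin{equation*}
\varphi(i)=\min\{i'\ge i+w+1:\ i'\notin X\}.
\end{equation*}
If $\varphi^\nu(i)\le i+N$ for some $i\notin X$, then the sequence $i,\varphi(i),\dots,\varphi^{\nu-1}(i),i+N$ satisfies \eqref{eq:spread} and misses $X$. This contradicts the choice of $K$. Hence,
\begin{equation}\label{eq:slow}
\varphi^\nu(i)>i+N\qquad\text{for all }i\notin X.
\end{equation}

Since $\varphi(i+N)=\varphi(i)+N$, the map $\varphi$ acts on the finitely many residues outside $X$, and so it has a cycle. In other words, there are $i_0\notin X$ and $p,q\ge1$ such that the points $i_j=\varphi^j(i_0)$ satisfy $i_p=i_0+qN$, and $i_1,\dots,i_p$ are distinct modulo $N$. Applying \eqref{eq:slow} $q$ times gives $i_{q\nu}>i_0+qN=i_p$. The sequence $(i_j)$ is increasing, so $p\le q\nu-1$.

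Consider the possibly empty intervals
\begin{equation*}
J_j=[\,i_{j-1}+w+1,\ i_j-1\,],\qquad1\le j\le p.
\end{equation*}
They lie in $X$ by the definition of $\varphi$, and
\begin{equation}\label{eq:loss}
\sum_{j=1}^p|J_j|=qN-p(w+1)\ge qw+w+1.
\end{equation}

We claim that all their elements are distinct modulo $N$. If $x\in J_j$, then $i_j$ is the smallest integer that is larger than $x$ and lies outside $X$. Therefore, $x\in J_j$ and $x+mN\in J_{j'}$ imply $i_{j'}=i_j+mN$, which forces $j=j'$ and $m=0$.

As a result, the sum in \eqref{eq:loss} is at most $3w$. This gives $q=1$, and the sum is at least $2w+1$. With $q=1$, the intervals $J_j+mN$ are those skipped by a single walk of period $N$. Consecutive ones are separated by a translate of $[i_j,i_j+w]$, which has $w+1$ elements. Discarding the empty intervals concludes the proof.
\end{proof}

\subsection{Glue Step: Rigidity for Several Intervals}

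\begin{lemma}[Gluing]\label{lm:glue}
Let $A$ be a rigid ruler. Let $J_1,\dots,J_r$ be non-empty intervals and $K_1,\dots,K_r$ be subsets of $\Z$ such that
\begin{equation*}
J_j\subset K_j-A,\qquad\sum_j|J_j|\ge2w+1,\qquad\sum_j|K_j|\le k.
\end{equation*}
Then, $r=1$ and $K_1$ is a translate of $A$.
\end{lemma}

\begin{proof}
Translate each pair $(J_j,K_j)$ separately, so that the intervals become consecutive and the first one starts at $-w$. Their union contains $[-w,w]$, so rigidity gives $\bigcup_jK_j=A$. This settles the case $r=1$.

Suppose that $r\ge2$. Set $K'=K_1$, $K''=\bigcup_{j\ge2}K_j$, $a=|J_1|$, and $b=\sum_{j\ge2}|J_j|$. The union of the intervals lies in $A-A=[-w,w]$, hence $a+b=2w+1$.

Now move the first interval behind the others. The set $(K''-a)-A$ contains $[-w,-w+b-1]$, and the set $(K'+b)-A$ contains $[-w+b,w]$. A second application of rigidity yields
\begin{equation*}
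(K'+b)\cup(K''-a)=A=K'\cup K''.
\end{equation*}
Since $-a\equiv b$ modulo $2w+1$, the set $A$ is invariant under the rotation by $b$ of $\Z_{2w+1}$, and $0<b<2w+1$.

On this circle, the gap of $A$ from $w$ to $0$ has length $w+1$, and all the other gaps have length at most $w$. A rotation that preserves $A$ fixes the unique longest gap, so it is trivial. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:ruler}}

\begin{proof}
Take the intervals of Lemma~\ref{lm:unroll}, and let
\begin{equation*}
K_j=\{x\in\tilde K:\ (x-A)\cap J_j\ne\emptyset\}.
\end{equation*}
As $J_j\subset X$, we have $J_j\subset K_j-A$.

Suppose that $x\in K_j$ and $x+mN\in K_{j'}$. Then, $x-A$ meets both $J_j$ and $J_{j'}-mN$. This set has diameter $w$, so $j=j'$ and $m=0$. Thus, the elements of $K_1,\dots,K_r$ represent distinct elements of $K$, and $\sum_j|K_j|\le k$.

By Lemma~\ref{lm:glue}, $K_1=A+i$ for some $i$. Hence, $E_i\subset K$, and both sets have $k$ elements. We conclude that $K=E_i$.
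\end{proof}

\subsection{Proof of Theorem~\ref{teo:rigid}}

Listing the differences shows that $A_4$, $A_5$, and $A_6$ are rulers. For rigidity, it is convenient to substitute $T=w-K$ in Definition~\ref{def:ruler}. The statement to be proved becomes
\begin{equation}\label{eq:cover}
|T|\le k,\quad[0,2w]\subset T+A\quad\Longrightarrow\quad T=w-A.
\end{equation}
We refer to $t+A$ as the translate $t$. In all three cases, we look at two windows at the ends of $[0,2w]$ that are too far apart for one translate to meet both.

\begin{proof}[Proof of Theorem~\ref{teo:rigid} for $k=4$]
Take the windows $[0,3]$ and $[10,12]$. A translate of $A_4$ contains at most two of any four consecutive integers. Hence, exactly two translates meet each window, and those meeting $[10,12]$ have $t\ge4$.

The two translates meeting $[0,3]$ split it into two pairs. The three ways of doing so give $\{-4,-3\}$, $\{-1,1\}$, and $\{0,2\}$.
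\begin{itemize}
\item The translates $-4$ and $-3$ leave the nine points of $[4,12]$ uncovered, which is too many for two more translates.
\item The translates $-1$ and $1$ miss the point $4$, so $4\in T$. This leaves $\{6,9,11,12\}$, which is not a translate of $A_4$.
\item The translates $0$ and $2$ miss the point $5$, so $4\in T$ or $5\in T$. The first option leaves $\{7,9,11,12\}$, which is not a translate of $A_4$. The second leaves $\{7,10,12\}$, which lies only in the translate $6$.
\end{itemize}
Therefore, $T=\{0,2,5,6\}=6-A_4$.
\end{proof}

The cases $k=5$ and $k=6$ are proved in Appendices~\ref{app:five} and~\ref{app:six}. The ruler $\{0,1,3\}$ violates \eqref{eq:cover}, as $T=\{0,1,5\}$ shows. For this reason, $k=3$ requires the separate construction of Section~\ref{sec:three}.

\section{Further Results on Components and Finite Ground Sets}\label{sec:further}

For graphs, every component of an extremal family is intersecting, namely a triangle. This description does not extend to higher uniformity.

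\begin{cor}[Components of extremal families]
Let $k\in\{4,5\}$ and $s\ge3$, or $k\in\{3,6\}$ and $s\ge5$. Then, every $s$-saturated family of minimum size has a connected component that is not intersecting.
\end{cor}

\begin{proof}
Let $\F$ be $s$-saturated, and suppose that all its components are intersecting. Then, there are exactly $s-1$ of them. We show that each component $\mathcal C$ is maximal intersecting.

Take a $k$-set $K\notin\mathcal C$, and replace its vertices that lie in other components by unused vertices. The resulting set is not in $\F$, so it is avoided by $s-1$ pairwise disjoint members, one from each component. The member from $\mathcal C$ is disjoint from $K$.

Hence, $|\F|\ge(s-1)\,m(k)$. By Corollary~\ref{cor:main}, $\F$ does not have minimum size.
\end{proof}

The results also apply to the saturation number on a ground set of size $n$. A family that is saturated on an infinite ground set stays saturated on any subset that contains its vertices. Conversely, a family that is saturated on $n$ vertices and leaves $k$ of them unused is saturated on an infinite ground set. Thus, the two minima coincide for $n\ge k\sat_k(s)+k$. The families of Theorem~\ref{teo:three} and Theorem~\ref{teo:ruler} are available as soon as $n\ge19$ and $n\ge N$, respectively.

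\section{Concluding Remarks}\label{sec:concl}

Disjoint copies of a smallest maximal intersecting family do not give a smallest $s$-saturated family of $k$-sets when $3\le k\le6$ and $s\ge5$. This disproves the uniform version of the Erd\H{o}s--Kleitman conjecture, and it shows that the theorem of K\'aszonyi and Tuza has no direct extension even to triples.

Several questions are not answered here. We do not determine $\sat_k(s)$ or $c_k$ for any $k\ge3$, and we prove no lower bound for them. Equality in \eqref{eq:union} remains undecided for $k\in\{3,6\}$ with $s\in\{3,4\}$, and for all $k\ge7$. Since Theorem~\ref{teo:ruler} requires $w\ge k^2/3$, it cannot beat the estimate $m(k)\ge3k$ for large $k$. Finally, our examples do not decide the original, non-uniform conjecture.

\appendices

\section{Proof of Theorem~\ref{teo:rigid} for $k=5$}\label{app:five}

\begin{proof}
We prove \eqref{eq:cover} using the windows $[0,3]$ and $[15,18]$. A translate of $A_5$ contains at most two of any four consecutive integers, so at least two translates meet each window. A translate $t$ meets $[0,3]$ only if $t\le3$. Since consecutive marks differ by at most $3$, it meets $[15,18]$ if and only if $6\le t\le18$.

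If exactly two translates meet $[0,3]$, they split it into two pairs. The possibilities, which we call \emph{left pairs}, are as follows.
\begin{center}
\begin{tabular}{c|l}
left pair&points of $[0,18]$ covered\\ \hline
$\{0,2\}$&$0,1,2,3,4,6,7,9,11$\\
$\{-1,1\}$&$0,1,2,3,5,6,8,10$\\
$\{-4,1\}$&$0,1,2,3,5,8,10$\\
$\{-7,-6\}$&$0,1,2,3$
\end{tabular}
\end{center}
Each left pair misses $4$ or $5$, and no translate with $t\ge6$ covers these points. Hence, $T$ cannot consist of a left pair and three translates meeting $[15,18]$.

It follows that exactly two translates meet $[15,18]$. They form a left pair shifted by $15$, that is, one of
\begin{equation*}
\{15,17\},\quad\{14,16\},\quad\{11,16\},\quad\{8,9\}.
\end{equation*}
Every other translate that meets $[0,18]$ has $t\le5$.

If the pair is $\{14,16\}$, the point $13$ forces $4\in T$. The two remaining translates then form a left pair, and the point $12$ is not covered.

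The other three pairs miss the point $14$, which forces $5\in T$. Again, the two remaining translates form a left pair. This pair has to cover the point $4$, so it is $\{0,2\}$. The translates $0,2,5$ miss the point $8$, so the pair meeting $[15,18]$ is $\{8,9\}$. Therefore, $T=\{0,2,5,8,9\}=9-A_5$.
\end{proof}

\section{Proof of Theorem~\ref{teo:rigid} for $k=6$}\label{app:six}

\begin{proof}
We prove \eqref{eq:cover} using the windows $[0,6]$ and $[20,26]$. Call $(t+A_6)\cap[0,6]$ the \emph{trace} of $t$. The non-empty traces are listed below, with their elements written as strings of digits.
\begin{center}
\begin{tabular}{c|ccccccc}
$t$&$6$&$5$&$4$&$3$&$2$&$1$&$0$\\
trace&6&56&45&34&23&12&016\\ \hline
$t$&$-1$&$-2$&$-3$&$-4$&$-5$&$-6$&$-7$\\
trace&05&4&36&25&146&035&246\\ \hline
$t$&$-8$&$-9$&$-10$&$-11$&$-12$&$-13$&\\
trace&135&024&13&02&1&0&
\end{tabular}
\end{center}
A trace has at most three points, so exactly three translates meet each window. Write $T=L\cup R$, where $L$ meets $[0,6]$ and $R$ meets $[20,26]$. Then, $\max L\le6$ and $\min R\ge7$.

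Call a triple \emph{good} if its traces cover $[0,6]$. Both $L$ and $R-20$ are good. A good triple $S$ has the following properties.
\begin{enumerate}
\item[(a)] If $-13\in S$, then $S=\{-13,-8,-7\}$.
\item[(b)] If $-12\in S$, then $S=\{-12,-7,-6\}$.
\item[(c)] If $-11\in S$, then $S\subset\{-11,-8,-7,-6,-5\}$.
\item[(d)] If $4\in S$, then $S=\{0,2,4\}$.
\item[(e)] If $5\in S$, then $S\subset\{-10,-9,-8,5\}$.
\item[(f)] If $6\in S$, then $S=\{-9,-8,6\}$.
\item[(g)] If $S$ meets both $\{6,1,-2,-4,-6\}$ and $\{2,-1,-3,-5\}$, then $-6,-5\in S$.
\end{enumerate}

In (a)--(f), at least five points remain after the given trace is removed. One of the other two traces must therefore consist of three of them, and the claims are read off from the six traces of size three.

For (g), the two given traces must cover at least four points. This leaves the following pairs, listed with their uncovered points.
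\begin{center}
\begin{tabular}{c|c||c|c}
pair&uncovered&pair&uncovered\\ \hline
$1,-1$&346&$1,-5$&035\\
$1,-3$&045&$-4,-5$&03\\
$-4,-3$&014&$-6,2$&146\\
$-6,-3$&124&$-6,-5$&2
\end{tabular}
\end{center}
In the left half of the table, no trace contains the uncovered points. In the right half, every completion contains $-6$ and $-5$.

A point $x$ is covered if and only if $T$ meets $x-A_6$. We use this for five points:
\begin{center}
\begin{tabular}{c|l}
$x$&$x-A_6$\\ \hline
$7$&$7,6,1,-2,-4,-6$\\
$8$&$8,7,2,-1,-3,-5$\\
$9$&$9,8,3,0,-2,-4$\\
$17$&$17,16,11,8,6,4$\\
$18$&$18,17,12,9,7,5$
\end{tabular}
\end{center}

\emph{Case $7\in R$.} By (a), $R=\{7,12,13\}$. The point $17$ forces $4\in L$ or $6\in L$. In the second case, (f) leaves the point $9$ uncovered. Hence, (d) gives $T=\{0,2,4,7,12,13\}=13-A_6$.

\emph{Case $8\in R$.} By (b), $R=\{8,13,14\}$. The point $18$ forces $5\in L$, and then (e) leaves the point $7$ uncovered.

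\emph{Case $\min R\ge9$.} Here, $L$ covers the points $7$ and $8$. By (g), $L=\{-6,-5,z\}$, where the trace of $z$ contains $2$. Thus, $z\in\{2,1,-4,-7,-9,-11\}$.

If $9\in R$, then (c) gives $R\subset\{9,12,13,14,15\}$, and the point $17$ is not covered. So $\min R\ge10$, and the point $9$ forces $z=-4$.

Now $L$ covers no point above $9$, and $R$ has to cover $[10,26]$. This requires $10\in R$, together with $11\in R$ or $12\in R$. The translates $10$ and $11$ leave the three consecutive points $13,14,15$, which do not lie in one translate. The translates $10$ and $12$ leave the seven points $14,15,17,20,22,24,26$. Both options are impossible, and \eqref{eq:cover} follows.
\end{proof}

\end{document}
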